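# Fitting Tree Metrics Almost as Well as Ultrametrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In numerical taxonomy, the input is a matrix of measured distances and the goal is a tree metric closest to it in the $\ell_p$ norm. The known approximation algorithms first solve the special case of ultrametrics. They then apply a reduction of Agarwala, Bafna, Farach, Paterson and Thorup from 1996, which multiplies the approximation ratio by 3.

We show that this multiplicative loss can be avoided for every finite $p\ge1$. Any $\alpha$-approximation for ultrametrics yields, by a deterministic polynomial-time black-box reduction, a $(1+\varepsilon)(\alpha+2)$-approximation for tree metrics. For least squares, the ratio is $(1+\varepsilon)\sqrt{\alpha^2+3}$. The approximation thresholds of the two problems therefore differ by at most 2. For the total error ($p=1$), the best published ratio for tree metrics drops from $77.36$ to $27.79$.

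## 1 Introduction

Fitting distances by a tree is a basic problem in phylogenetics and hierarchical data analysis. Given measured distances $D$ on a set $V$, we seek an edge-weighted tree containing $V$ whose path metric $d$ minimizes $\|D-d\|_p$. Cavalli-Sforza and Edwards [CE67] introduced the problem with $p=2$, and Farris [Far72] proposed $p=1$. Both versions are NP-hard [Day87], and the case $p=1$ is APX-hard [CDK+24]. In the *ultrametric* version, all elements of $V$ must be equally far from a root. This models evolution at a constant rate, an assumption that general tree metrics do not make.

Algorithmic progress has come through ultrametrics. Farach, Kannan and Warnow [FKW95] fit them optimally for $p=\infty$. For finite $p$, Harb, Kannan and McGregor [HKM05] gave approximations that depend on the number of distinct distances, and Ailon and Charikar [AC11] obtained the ratio $O((\log n\log\log n)^{1/p})$. For $p=1$, Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup [CDK+24] achieved a constant, which An, Kao, Lee and Lee [AKLL25] improved to $25.7846$.

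All of these results reach tree metrics through the reduction of Agarwala et al. [ABF+99], which was put in black-box form in [CDK+24]. It picks a root $o\in V$, treats the distances $D_{ou}$ as exact, and fits what remains by an ultrametric. Fixing these distances can triple the error, so a ratio $\alpha$ becomes $3\alpha$. Kipouridis [Kip23] adapted the same approach to the $\ell_0$ objective, with ratio $6\alpha$.

This raises the question: **Must the passage from ultrametrics to tree metrics lose a constant factor?** We show that for finite $p$, up to a factor $1+\varepsilon$, it loses at most an additive 2.

**Notation.** Let $n=|V|$. A *matrix* $X$ assigns a real number $X_{uv}$ to each unordered pair of distinct elements. We fix a rational $p\ge1$ and write $\|X\|=(\sum_{\{u,v\}}|X_{uv}|^p)^{1/p}$. The same symbol denotes the $\ell_p$ norm of a vector. The input $D$ is a nonnegative rational matrix, and $\mathrm{OPT}$ is the minimum of $\|D-d\|$ over tree metrics $d$. As in [Kip23], trees may have auxiliary nodes and distances may be zero. We write $z_+=\max\{z,0\}$. Constants hidden in $O(\cdot)$ depend only on $p$.

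### 1.1 Our Results

For $\alpha\ge1$, define
$$\varphi_p(\alpha)=\bigl(\|(1,\alpha)\|_{p'}^{\,p}+2\bigr)^{1/p},\qquad\text{where } \tfrac1p+\tfrac1{p'}=1 .$$
Thus $\varphi_1(\alpha)=\alpha+2$ and $\varphi_2(\alpha)=\sqrt{\alpha^2+3}$. The function $\varphi_p$ is 1-Lipschitz and $\varphi_p(1)=(2^{p-1}+2)^{1/p}\le3$, so $\alpha\le\varphi_p(\alpha)\le\alpha+2$. For $p>1$, the difference $\varphi_p(\alpha)-\alpha$ tends to zero as $\alpha$ grows.

**Theorem 1 (From Ultrametrics to Trees).** *Fix $p\ge 1$ and $\varepsilon>0$. Given an $\alpha$-approximation algorithm for $\ell_p$-fitting ultrametrics, one can compute a tree metric $d$ with*
$$\|D-d\|\le(1+\varepsilon)\,\varphi_p(\alpha)\,\mathrm{OPT}.$$
*The reduction is deterministic, runs in polynomial time, and makes at most $n^2$ calls to the given algorithm, each on $n$ elements. The ratio $\alpha$ may depend on $n$.*

An et al. [AKLL25, Theorem 1] give a $25.7846$-approximation for hierarchical correlation clustering. Fitting ultrametrics in $\ell_1$ reduces to that problem with no loss in the ratio [CDK+24, Section 7]. This gives the following improvement over $3\cdot25.7846\approx77.36$.

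**Corollary 2.** *There is a polynomial-time $27.79$-approximation for $\ell_1$-fitting tree metrics.*

The *threshold* of a problem is the infimum of the constant ratios achievable in polynomial time. A standard reduction in the other direction gives our last result.

**Corollary 3.** *The thresholds $\tau_U$ and $\tau_T$ of $\ell_p$-fitting ultrametrics and tree metrics satisfy $\tau_U\le\tau_T\le\varphi_p(\tau_U)\le\tau_U+2$.*

**Remark.** We do not determine whether $\tau_U=\tau_T$, and the proof does not cover $p=\infty$. The exponent of the running time grows quickly with $1/\varepsilon$.

### 1.2 Technical Overview

**Splitting the Error.** Root an optimal tree, and let its *skeleton* consist of the points with at least $q$ elements below them. If $q$ is linear in $n$, the skeleton has constantly many leaves, and the rest of the tree consists of small hanging subtrees. We extract from $D$ a sparse matrix $\sigma$ that describes these subtrees. For a suitable $q$, the error of the optimum splits into a skeleton part and a hanging part with negligible loss.

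Like [ABF+99], we compute $\sigma$ from the measured distances to a root. However, each such distance now affects only a small fraction of a row of $\sigma$, so its error hardly matters.

**Fitting and Attaching the Subtrees.** The ultrametric algorithm is applied only to $\sigma$. It remains to give each element a *label*, consisting of an attachment point on the skeleton and a distance from that point. Two elements can share a hanging subtree only if they have the same attachment point. This is a uniform labeling problem with an additional dense quadratic cost.

We linearize the quadratic cost by a low-rank approximation, in the style of the dense approximation schemes of [AKK99, FK99]. The additive error is small compared with $\mathrm{OPT}$ because we first find reference labels close to the optimal ones. Preclustering plays a similar role for correlation clustering [CLLN23].

**Rounding.** We apply the rounding of Kleinberg and Tardos [KT02] independently in small groups. Independence preserves the quadratic cost in expectation. The rounding loses a factor 2 only on pairs that it separates, and that term is never multiplied by $\alpha$.

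## 2 Skeletons and Hierarchies

We view trees as continuous metric spaces. A *skeleton* $\Sigma$ is a rooted tree. Its *leaves* are the points with no other point below them. A *label* is a pair $\lambda=(x,\ell)$ with $x\in\Sigma$ and $\ell\ge0$. For two labels, put
$$\delta(\lambda,\lambda')=\ell+\ell'+\mathrm{dist}(x,x'),\qquad |\lambda-\lambda'|=|\ell-\ell'|+\mathrm{dist}(x,x').$$
The function $\delta$ is 1-Lipschitz in each argument with respect to $|\cdot-\cdot|$. A *labeling* gives each $u\in V$ a label $\lambda_u=(x_u,\ell_u)$, and we write $\delta^\lambda_{uv}=\delta(\lambda_u,\lambda_v)$.

A *hierarchy* is a nonnegative matrix $m$ with $m_{uw}\ge\min\{m_{uv},m_{vw}\}$ for all distinct $u,v,w$. Equivalently, $C-m$ is an ultrametric for any constant $C\ge\max m$. Hierarchies are closed under pointwise minima and under multiplication by the indicator of an equivalence relation. Every matrix of the form $\min\{2\ell_u,2\ell_v\}$ is a hierarchy.

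**Fact 4.** *Let $\lambda$ be a labeling and $m$ a hierarchy. Suppose that $m_{uv}\le\min\{2\ell_u,2\ell_v\}$, and that $m_{uv}=0$ whenever $x_u\ne x_v$. Then $\delta^\lambda-m$ is a tree metric.*

*Proof.* Attach each $u$ to $x_u$ by a path of length $\ell_u$. When $x_u=x_v$, identify the initial segments of length $m_{uv}/2$ of the two paths. The hierarchy inequality makes these identifications transitive. ∎

**Fact 5.** *Suppose that $X$ has at most $k$ nonzero entries per row and that $|X_{uv}|\le e_u+e_v$ for a vector $e\ge0$. Then $\|X\|\le2k^{1/p}\|e\|$.*

*Proof.* Sum $|X_{uv}|^p\le2^{p-1}(e_u^p+e_v^p)$ over the nonzero entries. ∎

**Assumptions.** Let $\varepsilon\le1/2$ be rational, and set
$$B=2\lceil\varepsilon^{-p}\rceil,\qquad \eta=\frac{3^{-B^2}}{2B^2}.$$
Scale $D$ to be integral. If $D$ satisfies the four-point condition, then it is a tree metric [Bun74] and we output it. Otherwise the condition fails by at least 1, so $1/4\le\mathrm{OPT}\le\|D\|$. By trying powers of two, we may assume that we know $\Lambda$ with $\mathrm{OPT}\le\Lambda<2\,\mathrm{OPT}$.

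We also assume $n\ge1/\eta$. Smaller instances are solved to within $1+\varepsilon$ by trying all tree shapes and solving a convex program for the edge lengths.

Put $\omega=\varepsilon\Lambda/n^2$. A label $(x,\ell)$ is a *grid label* if both $\ell$ and the depth of $x$ are multiples of $\omega$. Irrational quantities are computed to polynomially many bits, and the resulting errors are absorbed in the $O(\varepsilon\Lambda)$ terms.

## 3 The Reduction Framework

The reduction tries polynomially many candidates of the following form.

**Definition 6 (Candidate).** A *candidate* $(q,\Sigma,\lambda^\circ,\sigma)$ consists of

- an integer $q\in[\eta n,\,n/B^2]$;
- a skeleton $\Sigma$ with at most $1/\eta$ leaves;
- a *reference labeling* $\lambda^\circ_u=(x^\circ_u,\ell^\circ_u)$ on $\Sigma$;
- a matrix $\sigma$ with fewer than $q$ nonzero entries per row, such that $0\le\sigma_{uv}\le\min\{2\ell^\circ_u,2\ell^\circ_v\}$.

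The next two lemmas are proved in Sections 4 and 5.

**Lemma 7 (Splitting the Error).** *There is a constant $c_0=c_0(p)$ and a polynomial-time algorithm that lists candidates, one of which is **good** in the following sense. There are a grid labeling $\lambda^*$ on $\Sigma$, a hierarchy $m^*$ with $m^*_{uv}=0$ whenever $x^*_u\neq x^*_v$, and numbers $A,M\ge0$ such that, with $d^*=\delta^{\lambda^*}-m^*$:*

*(a)* $(A^p+M^p)^{1/p}\le\|D-d^*\|\le\mathrm{OPT}+\varepsilon\Lambda$;

*(b)* $\|D+\sigma-\delta^{\lambda^*}\|\le A+O(\varepsilon\Lambda)$ *and* $\|\sigma-m^*\|\le M+O(\varepsilon\Lambda)$;

*(c)* $Bq\sum_u|\lambda^*_u-\lambda^\circ_u|^p\le(c_0\varepsilon\Lambda)^p$.

**Lemma 8 (Hanging Subtrees).** *Given a candidate, one call to the ultrametric algorithm yields a hierarchy $m$ and a partition of $V$ into **groups** of size less than $Bq$ such that:*

*(a)* $m_{uv}=0$ *if $u$ and $v$ are in different groups;*

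*(b)* $m_{uv}\le\min\{2\ell^\circ_u,2\ell^\circ_v\}$;

*(c)* $\|\sigma-m\|\le(1+4\varepsilon)\,\alpha\,\|\sigma-m^*\|$ *for every hierarchy $m^*$.*

### 3.1 The Labeling Program

Fix a candidate and the output of Lemma 8. Call a pair *inner* if it lies within one group, and *outer* otherwise. Write $\delta^\circ=\delta^{\lambda^\circ}$.

Let $L_u$ be the set of grid labels within distance $c_0\Lambda$ of $\lambda^\circ_u$. Its size is $O(n^4/(\eta\varepsilon^2))$. The program has a probability distribution $y_u$ on $L_u$ for each $u$, and $y_u(x)$ denotes the probability that the attachment point is $x$. The feasible polytope $P$ is given by one further linear constraint:
$$Bq\sum_u \mathbb E_{\lambda\sim y_u}|\lambda-\lambda^\circ_u|^p\le(c_0\varepsilon\Lambda)^p. \tag{1}$$
The objective is $\Phi(y)=Q(y)+I(y)$, where
$$Q(y)=\sum_{uv\text{ outer}}\ \mathbb E_{(\lambda,\lambda')\sim y_u\times y_v}|D_{uv}-\delta(\lambda,\lambda')|^p,$$
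$$I(y)=\sum_{uv\text{ inner}}\Bigl(|D_{uv}-\delta^\circ_{uv}+m_{uv}|^p+|D_{uv}-\delta^\circ_{uv}|^p\sum_x|y_u(x)-y_v(x)|\Bigr).$$
The two terms of $I$ pay for keeping an inner pair together and for separating it.

> **Algorithm 1: Fitting a tree metric**
>
> For each guess $\Lambda$ and each candidate from Lemma 7:
> 1. Compute $m$ and the groups (Lemma 8). Skip the candidate if $P$ is empty.
> 2. Find $y\in P$ that approximately minimizes $\Phi$ (Lemma 12).
> 3. Round $y$ to a tree metric (Lemma 13).
>
> Return the tree metric with the smallest error.

**Lemma 9.** *For a good candidate, let $y^*$ consist of the point masses at the labels $\lambda^*_u$. Then $y^*\in P$ and*
$$\Phi(y^*)^{1/p}\le\varphi_p(\alpha)\,\mathrm{OPT}+O(\varepsilon\alpha\Lambda).$$

*Proof.* Lemma 7(c) gives both $\lambda^*_u\in L_u$ and (1). We have $\Phi(y^*)=\|X\|^p+2\|Y\|^p$, where

- $X$ equals $D-\delta^{\lambda^*}$ on outer pairs and $D-\delta^\circ+m$ on inner pairs;
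- $Y$ equals $D-\delta^\circ$ on inner pairs with $x^*_u\ne x^*_v$, and is zero elsewhere.

Each element is in fewer than $Bq$ inner pairs. By Fact 5 and Lemma 7(c), replacing $\delta^\circ$ by $\delta^{\lambda^*}$ changes $\|X\|$ and $\|Y\|$ by $O(\varepsilon\Lambda)$. Since $m$ vanishes on outer pairs,
$$\|X\|\le\|D+\sigma-\delta^{\lambda^*}\|+\|\sigma-m\|+O(\varepsilon\Lambda)\le A+\alpha M+O(\varepsilon\alpha\Lambda).$$
By Hölder's inequality and Lemma 7(a), $A+\alpha M\le\|(1,\alpha)\|_{p'}\,\|D-d^*\|$.

On pairs with $x^*_u\ne x^*_v$ we have $\delta^{\lambda^*}=d^*$, so $\|Y\|\le\|D-d^*\|+O(\varepsilon\Lambda)$. Together these give
$$\Phi(y^*)^{1/p}\le\varphi_p(\alpha)\|D-d^*\|+O(\varepsilon\alpha\Lambda),$$
and Lemma 7(a) finishes the proof. ∎

## 4 Finding a Skeleton and Splitting the Error

In this section we prove Lemma 7. We construct a good candidate from an optimal tree, and then show that it belongs to a list that can be computed from $D$.

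### 4.1 Choosing the Root and the Scale

Root an optimal tree anywhere and round the depth of every node down to a multiple of $\omega$. Each distance changes by at most $2\omega$. Call the resulting tree $T^*$ and its metric $d^*$, and put $E=D-d^*$. All edge lengths of $T^*$ are multiples of $\omega$, and
$$\|E\|\le\mathrm{OPT}+\varepsilon\Lambda\le2\Lambda.$$

Extend $D$, $d^*$ and $E$ by zero on the diagonal. By averaging, there is $o\in V$ such that the vector $e_u=|E_{ou}|$ satisfies $n\|e\|^p\le2\|E\|^p$. Root $T^*$ at $o$. For all $u,v\in V$, including $u=v$, define
$$s_{uv}=\tfrac12(d^*_{ou}+d^*_{ov}-d^*_{uv}),\qquad \hat s_{uv}=\tfrac12(D_{ou}+D_{ov}-D_{uv}),\qquad f_{uv}=|\hat s_{uv}-s_{uv}|.$$
Here $s_{uv}$ is the depth of the lowest common ancestor of $u$ and $v$. Since $f_{uv}\le\frac12(e_u+e_v+|E_{uv}|)$,
$$F:=\sum_{u\in V}\sum_{v\in V}f_{uv}^p=O(\Lambda^p).$$

Let $h_u(q)$ be the $q$-th largest of the numbers $s_{uv}$, $v\in V$, and define $\hat h_u(q)$ in the same way from $\hat s$. For each $u$, fix an ordering of $V$ by nonincreasing $\hat s_{uv}$. Let $W_u(q)$ be the set of elements in the positions $j$ with $q/2<j\le q$.

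**Claim 10.** *Some integer $q\in[\eta n,n/B^2]$ satisfies*
$$\Gamma(q):=q\sum_u|\hat h_u(q)-h_u(q)|^p+\sum_u\sum_{w\in W_u(q)}f_{uw}^p\ \le\ \frac{2F}{B^2}.$$

*Proof.* Sorting two vectors does not increase their $\ell_p$ distance, so
$$\sum_{q=1}^n|\hat h_u(q)-h_u(q)|^p\le\sum_vf_{uv}^p.$$
The element in position $j$ belongs to $W_u(q)$ only when $j\le q<2j$, and $\sum_{q=j}^{2j-1}1/q\le1$. Hence $\sum_{q=1}^n\Gamma(q)/q\le2F$.

The sum of $1/q$ over the integers in $[\eta n,n/B^2]$ is at least $\ln\frac{n/B^2}{2\eta n}\ge B^2$. The claim follows by averaging. ∎

Fix this $q$ and drop it from the notation. Put $\gamma_u=|\hat h_u-h_u|$ and $\zeta_u=e_u+\gamma_u$. By Claim 10, together with $q\le n/B^2$ and $1/B\le\varepsilon^p$,
$$Bq\,\|\zeta\|^p=O(\Lambda^p/B)=O((\varepsilon\Lambda)^p). \tag{2}$$

### 4.2 Splitting the Error

Call a point of $T^*$ *heavy* if at least $q$ elements lie at or below it. The heavy points form a closed subtree $\Sigma$ containing the root. Distinct leaves of $\Sigma$ have disjoint sets of elements below them, so there are at most $n/q\le1/\eta$ leaves.

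The elements at or below the ancestor of $u$ at depth $t$ are exactly those $v$ with $s_{uv}\ge t$. The deepest heavy ancestor $x^*_u$ of $u$ therefore has depth $h_u$. Set $\ell^*_u=d^*_{ou}-h_u$. This defines a grid labeling $\lambda^*$.

There are two cases for a pair $u,v$.

- If $s_{uv}>h_u$, their lowest common ancestor is not heavy. Then $x^*_u=x^*_v$ and $d^*_{uv}=\ell^*_u+\ell^*_v-2(s_{uv}-h_u)$.
- If $s_{uv}\le h_u$, their lowest common ancestor is heavy, and it is also the lowest common ancestor of $x^*_u$ and $x^*_v$. Then $d^*_{uv}=\delta^{\lambda^*}_{uv}$.

In both cases,
$$\text{the lowest common ancestor of } x^*_u\text{ and }x^*_v\text{ has depth }\min\{h_u,s_{uv}\}. \tag{3}$$

Define $z_{uv}=2(s_{uv}-\max\{h_u,h_v\})$ and $m^*=z_+$. The two cases show that $d^*=\delta^{\lambda^*}-m^*$, that $m^*_{uv}=0$ whenever $x^*_u\ne x^*_v$, and that $m^*_{uv}\le\min\{2\ell^*_u,2\ell^*_v\}$. If $m^*_{uv}$ and $m^*_{vw}$ are both positive, then $h_u=h_v=h_w$. So $m^*$ inherits the hierarchy inequality from $s$.

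We imitate these definitions on the input:
$$\ell^\circ_u=(D_{ou}-\hat h_u)_+,\qquad \hat z_{uv}=2(\hat s_{uv}-\max\{\hat h_u,\hat h_v\}),\qquad \sigma_{uv}=\min\{(\hat z_{uv})_+,\,2\ell^\circ_u,\,2\ell^\circ_v\}.$$
A similar clipping of the input is used in [CDK+24]. A positive $\sigma_{uv}$ requires $\hat s_{uv}>\hat h_u$, so $\sigma$ has fewer than $q$ nonzero entries per row. The same holds for $m^*$. Directly from the definitions,
$$|\ell^\circ_u-\ell^*_u|\le\zeta_u,\qquad |\hat z_{uv}-(z_{uv}-E_{uv})|\le2(\zeta_u+\zeta_v). \tag{4}$$

Consider a pair with $\sigma_{uv}>0$ or $m^*_{uv}>0$. The function $\psi(t)=\min\{t_+,2\ell^*_u,2\ell^*_v\}$ is nondecreasing and 1-Lipschitz, and $\psi(z_{uv})=m^*_{uv}$. Hence
$$\psi(z_{uv}-E_{uv})=m^*_{uv}-\theta_{uv}E_{uv}\quad\text{for some }\theta_{uv}\in[0,1].$$
By (4), this value differs from $\sigma_{uv}$ by at most $4(\zeta_u+\zeta_v)$. For all other pairs, set $\theta_{uv}=0$. With products taken entrywise, we obtain
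$$\sigma-m^*=-\theta E+\xi,\qquad D+\sigma-\delta^{\lambda^*}=(1-\theta)E+\xi,$$
where $\xi$ has at most $2q\le Bq$ nonzero entries per row and $|\xi_{uv}|\le4(\zeta_u+\zeta_v)$.

Fact 5 and (2) give $\|\xi\|=O(\varepsilon\Lambda)$. Set $A=\|(1-\theta)E\|$ and $M=\|\theta E\|$. Since $(1-\theta_{uv})^p+\theta_{uv}^p\le1$, parts (a) and (b) of Lemma 7 follow.

### 4.3 Finding the Reference Labels

We locate each element on $\Sigma$ using constantly many *landmarks*, of two kinds.

First, for the $i$-th leaf of $\Sigma$, let $b_i$ be an element at or below it that minimizes $\sum_uf_{ub_i}^p$. Then $x^*_{b_i}$ is that leaf. These choices are made from disjoint sets of size at least $q$, so the vector $g_u=\max_if_{ub_i}$ satisfies
$$q\|g\|^p\le F. \tag{5}$$

Second, take a sequence $w_1,\dots,w_t\in V$ of length $t=\lceil(4/\eta)\ln B\rceil$.

For each $u$, let $w(u)$ be the first member of this sequence that lies in $W_u$. If there is none, let $w(u)$ be a landmark $b_i$ that maximizes $\hat s_{ub_i}$. Define $x^\circ_u$ as the point on the path from the root to $x^*_{w(u)}$ whose depth is closest to $\hat h_u$.

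**Claim 11.** *For some choice of $w_1,\dots,w_t$,*
$$Bq\sum_u\mathrm{dist}(x^*_u,x^\circ_u)^p=O((\varepsilon\Lambda)^p).$$

*Proof.* Let $\pi_u=(h_u-s_{u,w(u)})_+$. By (3), the root paths of $x^*_u$ and $x^*_{w(u)}$ agree down to depth $h_u-\pi_u$. So the point on the second path whose depth is closest to $h_u$ lies within $2\pi_u$ of $x^*_u$. Changing the target depth from $h_u$ to $\hat h_u$ moves this point by at most $\gamma_u$. Therefore
$$\mathrm{dist}(x^*_u,x^\circ_u)\le\gamma_u+2\pi_u .$$

If the sequence meets $W_u$, then $\hat s_{u,w(u)}\ge\hat h_u$, and so $\pi_u\le\gamma_u+f_{u,w(u)}$.

If it does not, take a leaf of $\Sigma$ at or below $x^*_u$. Its landmark $b_i$ has $s_{ub_i}\ge h_u$, and
$$s_{u,w(u)}\ge\hat s_{u,w(u)}-g_u\ge\hat s_{ub_i}-g_u\ge h_u-2g_u .$$
Thus $\pi_u\le2g_u$ in this case.

Now choose the sequence uniformly at random. Since $|W_u|\ge q/2$, the sequence misses $W_u$ with probability at most $(1-\eta/2)^t\le B^{-2}$. Conditioned on a hit, $w(u)$ is uniform in $W_u$. By Claim 10 and (5),
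$$\mathbb E\bigl[q\|\pi\|^p\bigr]\le2^{p-1}\Bigl(q\|\gamma\|^p+2\sum_u\sum_{w\in W_u}f_{uw}^p\Bigr)+\frac{2^p\,q\|g\|^p}{B^2}=O(\Lambda^p/B^2).$$
Fix a sequence that attains this bound, multiply by $B$, and use (2) for the terms $\gamma_u$. ∎

*Proof of Lemma 7.* Parts (a) and (b) were shown in Section 4.2. Part (c) follows from Claim 11, (4) and (2). It remains to list the candidates.

The algorithm enumerates $o$, $q$ and all the landmarks. These choices determine $\hat s$, $\hat h$, $\ell^\circ$, $\sigma$ and the map $u\mapsto w(u)$.

For each pair of landmarks $w,w'$, including $w=w'$, it also guesses $\min\{h_w,s_{ww'}\}$. This number is a multiple of $\omega$ within $F^{1/p}=O(\Lambda)$ of the known value $\min\{\hat h_w,\hat s_{ww'}\}$. So there are $O(n^2/\varepsilon)$ possibilities for it.

By (3), the guessed numbers give the lengths of the root paths of the points $x^*_w$ and the lengths of their common initial segments. These paths cover $\Sigma$, because every leaf has a landmark. The guesses therefore determine $\Sigma$ and all the points $x^\circ_u$. Guesses that do not describe a tree with at most $1/\eta$ leaves are discarded. There are constantly many landmarks, so the list has polynomial size. ∎

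## 5 Finding the Hanging Subtrees

We fit a hierarchy to $\sigma$ and then dissolve its large clusters. Because $\sigma$ is sparse, the fit already pays for most pairs in a large cluster, and dissolving it costs little in comparison.

*Proof of Lemma 8.* Let $C=1+\max\sigma$. Run the ultrametric algorithm on the positive matrix $C-\sigma$, and let $U$ be its output. For any hierarchy $m^*$, the ultrametric $C-\min\{m^*,\max\sigma\}$ has error at most $\|\sigma-m^*\|$ on this input. So the hierarchy $m'=(C-U)_+$ satisfies
$$\|\sigma-m'\|\le\alpha\|\sigma-m^*\|.$$

Put $m'_{uu}=\infty$, and let $k_u$ be the $Bq$-th largest entry in row $u$ of $m'$. Write $u\sim v$ if $m'_{uv}>k_u$. For every $t\le m'_{uv}$, the hierarchy inequality gives
$$\{w:m'_{uw}\ge t\}=\{w:m'_{vw}\ge t\}.$$
Hence $u\sim v$ implies $k_u=k_v$, and $\sim$ is an equivalence relation. Its classes have fewer than $Bq$ elements, and we take them as the groups. The hierarchy
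$$m_{uv}=\min\{m'_{uv},2\ell^\circ_u,2\ell^\circ_v\}\cdot\mathbf 1[u\sim v]$$
satisfies (a) and (b).

For (c), we claim that
$$|\sigma_{uv}-m_{uv}|\le|\sigma_{uv}-m'_{uv}|+(k_u+k_v)\,\mathbf 1[\sigma_{uv}>0].$$
Within a group, this holds because $\sigma_{uv}\le\min\{2\ell^\circ_u,2\ell^\circ_v\}$. Between groups, it holds because $m_{uv}=0$ and $m'_{uv}\le k_u$.

At least $Bq-1$ elements $v\ne u$ have $m'_{uv}\ge k_u$, and at least $(B-1)q$ of them have $\sigma_{uv}=0$. Therefore $(B-1)q\|k\|^p\le2\|\sigma-m'\|^p$. By Fact 5 and $B-1\ge\varepsilon^{-p}$,
$$\|\sigma-m\|\le\|\sigma-m'\|+2q^{1/p}\|k\|\le(1+4\varepsilon)\|\sigma-m'\|. \qquad∎$$

## 6 Solving the Labeling Program

The term $I$ is convex and piecewise linear, but $Q$ is quadratic. We show that, up to a small error, the nonlinear part of $Q$ depends on only constantly many linear functions of $y$.

Let $R$ equal $D-\delta^\circ$ on outer pairs and zero on inner pairs. Put $\kappa=\|R\|+c_0\Lambda/\eta$.

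**Lemma 12.** *For every constant $\beta>0$, if $P$ is nonempty, one can find in polynomial time a point $y\in P$ with $\Phi(y)\le\min_P\Phi+\beta\kappa^p$.*

*Proof.* Rescale all lengths so that $\kappa^p=n^2$. By (1) and $q\ge\eta n$, every $y\in P$ satisfies
$$\|R\|^p\le n^2,\qquad \sum_u\mathbb E_{\lambda\sim y_u}|\lambda-\lambda^\circ_u|^p\le n. \tag{6}$$
For an outer pair $uv$, let $G(\lambda,\lambda')=|D_{uv}-\delta(\lambda,\lambda')|^p$, and define
$$K_{uv}(\lambda,\lambda')=G(\lambda,\lambda')-G(\lambda,\lambda^\circ_v)-G(\lambda^\circ_u,\lambda')+G(\lambda^\circ_u,\lambda^\circ_v).$$
Then $Q(y)=Q_1(y)+\sum_{uv\text{ outer}}\mathbb E\,K_{uv}$, where $Q_1$ is an explicit affine function and the expectation is over $y_u\times y_v$.

Write $a=|\lambda-\lambda^\circ_u|$, $b=|\lambda'-\lambda^\circ_v|$ and $r=|R_{uv}|$. The four residuals that appear in $K_{uv}$ have absolute value at most $r+a+b$. Changing the first label changes a residual by at most $a$, and changing the second changes it by at most $b$. Hence
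$$|K_{uv}(\lambda,\lambda')|\le2p\min\{a,b\}\,(r+a+b)^{p-1}. \tag{7}$$

Let $\nu\in(0,1)$ be a small constant, and put $T=\nu^{-3}$. We simplify $\sum\mathbb E\,K_{uv}$ in three steps. Each step incurs an error of $O(\nu n^2)$, uniformly over $P$.

**Removing large terms.** We discard the terms with $\max\{r,a,b\}>T$. By (6) and (7), those with $\min\{a,b\}\le\nu(r+a+b)$ contribute, in absolute value, at most
$$2p\nu\sum_{uv\text{ outer}}\mathbb E(r+a+b)^p=O(\nu n^2).$$
In the other discarded terms, both $a$ and $b$ exceed $\nu(r+a+b)>\nu T$. So (7) gives
$$|K_{uv}|\le2p\,(a/\nu)^p\,\bigl(b/(\nu T)\bigr)^p.$$
The two labels are independent, so by (6) these terms contribute at most $2p\,n^2/(\nu^2T)^p=O(\nu n^2)$.

**Reducing to constantly many labels.** A ball of radius $T$ in $\Sigma$ is covered by at most $1/\eta$ paths of length at most $2T$. The labels of $L_u$ within distance $T$ of $\lambda^\circ_u$ can therefore be split into at most $J$ cells of diameter at most $\nu/T^{p-1}$, where $J$ depends only on $p,\nu,\eta$.

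Replace each label by a fixed member of its cell. All remaining residuals are at most $3T$ in absolute value, so each remaining $K_{uv}$ changes by $O(\nu)$.

The sum now has the form $\frac12\bar y^{\mathsf T}N\bar y$. The vector $\bar y$ lists the cell probabilities, so it is linear in $y$ and $\|\bar y\|_2^2\le n$. The symmetric matrix $N$ has at most $Jn$ rows, and its entries have absolute value at most $H=2p(3T)^p$.

**Reducing to constant rank.** Let $\mu_i$ be the eigenvalues of $N$, with orthonormal eigenvectors $\chi_i$. Since $\sum_i\mu_i^2\le(JHn)^2$, at most $k=(JH/\nu)^2$ of them have $|\mu_i|>\nu n$. The others contribute at most $\nu n^2$ in absolute value to $\bar y^{\mathsf T}N\bar y$.

For each large eigenvalue, split the range $[-\sqrt n,\sqrt n]$ of $\langle\chi_i,\bar y\rangle$ into intervals of length at most $\nu\sqrt n/(kJH)$. This gives constantly many boxes. Within a box, the sum of $\mu_i\langle\chi_i,\bar y\rangle^2$ over the large eigenvalues varies by at most
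$$k\cdot JHn\cdot2\sqrt n\cdot\frac{\nu\sqrt n}{kJH}=2\nu n^2 .$$

It follows that, on the part of $P$ corresponding to one box, $\Phi$ equals $Q_1+I$ plus a constant, up to $O(\nu n^2)$. Minimizing $Q_1+I$ over this part is a linear program of polynomial size. We solve it for each box and return the solution with the smallest value of $\Phi$. Its value is at most $\min_P\Phi+O(\nu n^2)$, and a sufficiently small $\nu$ proves the lemma. ∎

## 7 Rounding Algorithm

**Lemma 13.** *Given $y\in P$, one can compute in deterministic polynomial time a tree metric $d$ with $\|D-d\|\le\Phi(y)^{1/p}+6c_0\varepsilon\Lambda$.*

Let $\mathcal X$ be the set of attachment points that occur in the sets $L_u$. Step 1 below is the uniform labeling procedure of [KT02].

> **Algorithm 2: Rounding**
>
> 1. Independently in each group, repeat the following until all its elements are assigned. Pick $x\in\mathcal X$ and $\vartheta\in(0,1]$ uniformly, and set $x_u=x$ for each unassigned $u$ in the group with $y_u(x)\ge\vartheta$.
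> 2. Independently for each $u$, draw $\ell_u$ from $y_u$ conditioned on $x_u$.
> 3. Output $d_{uv}=\delta^\lambda_{uv}-\min\{m_{uv},2\ell_u,2\ell_v\}\cdot\mathbf 1[x_u=x_v]$.

*Proof.* By Fact 4, $d$ is a tree metric. Each label $\lambda_u$ has distribution $y_u$, and labels in different groups are independent.

For an inner pair, consider the first round that assigns at least one of its elements. If it assigns both, they get the same point. So
$$\Pr[x_u\ne x_v]\le\frac{\sum_x|y_u(x)-y_v(x)|}{\sum_x\max\{y_u(x),y_v(x)\}}\le\sum_x|y_u(x)-y_v(x)|.$$

Let $Z_{uv}=D_{uv}-\delta^\lambda_{uv}$ on outer pairs, and let $Z_{uv}=D_{uv}-\delta^\circ_{uv}+m_{uv}\mathbf 1[x_u=x_v]$ on inner pairs. The properties above give $\mathbb E\|Z\|^p\le\Phi(y)$.

On outer pairs, $D-d=Z$. On inner pairs, the Lipschitz property of $\delta$ and Lemma 8(b) give
$$|D_{uv}-d_{uv}-Z_{uv}|\le3\bigl(|\lambda_u-\lambda^\circ_u|+|\lambda_v-\lambda^\circ_v|\bigr).$$
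By Fact 5, constraint (1) and Minkowski's inequality,
$$\bigl(\mathbb E\|D-d\|^p\bigr)^{1/p}\le\Phi(y)^{1/p}+6c_0\varepsilon\Lambda .$$

We derandomize by conditional expectations. Each term of $\|D-d\|^p$ depends on only two labels. After any round, two unassigned elements $u,v$ of the same group end up at the points $x,x'$ with probability
$$\frac{\mathbf 1[x=x']\min\{y_u(x),y_v(x)\}+(y_u(x)-y_v(x))_+\,y_v(x')+y_u(x)\,(y_v(x')-y_u(x'))_+}{\sum_{x''}\max\{y_u(x''),y_v(x'')\}}.$$
For every other pair, the two labels are conditionally independent with known distributions. So the conditional expectation of $\|D-d\|^p$ can be computed in polynomial time.

A round that assigns no element leaves the state unchanged. A round has at most $n|\mathcal X|$ other outcomes, and one of them does not increase the conditional expectation. We choose such an outcome at most $n$ times, and then fix the lengths $\ell_u$ one at a time in the same way. ∎

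### 7.1 Wrap-Up: Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Algorithm 1 is deterministic and runs in polynomial time. The input to the ultrametric algorithm depends only on $o$ and $q$, so $n^2$ calls suffice.

Consider the correct $\Lambda$ and a good candidate. By Fact 5, Lemma 7(c) and Lemma 9,
$$\|R\|\le\Phi(y^*)^{1/p}+\|\delta^{\lambda^*}-\delta^\circ\|=O(\alpha\Lambda)+O(\Lambda/\eta).$$
Hence $\kappa=O(\alpha\Lambda/\eta)$. Apply Lemma 12 with $\beta=(\varepsilon\eta)^p$. By Lemmas 13 and 9, the resulting tree metric satisfies
$$\|D-d\|\le\Phi(y^*)^{1/p}+\varepsilon\eta\kappa+6c_0\varepsilon\Lambda\le\varphi_p(\alpha)\,\mathrm{OPT}+O(\varepsilon\alpha\Lambda).$$
Since $\alpha\Lambda\le2\varphi_p(\alpha)\,\mathrm{OPT}$, dividing $\varepsilon$ by a constant completes the proof. ∎

*Proof of Corollary 3.* Theorem 1 gives $\tau_T\le\varphi_p(\tau_U)$. For $\tau_U\le\tau_T$, we use the standard device of adding many copies of a root, as in the hardness proof of [Kip23].

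Let $D$ be an ultrametric fitting instance with optimum $\mathrm{OPT}_U$, and let $C=\max D$. Add $n'=\lceil n(2/\varepsilon)^p\rceil$ new elements, at distance $0$ from each other and at distance $C$ from all of $V$. An optimal ultrametric can be truncated at $C$ without increasing its error. It can then be realized with all of $V$ at depth $C$ and the new elements at the root. So a $\rho$-approximation for tree metrics returns a metric $d$ with error at most $\rho\,\mathrm{OPT}_U$.

By averaging, some new element $o$ has the property that the vector $e_u=d_{ou}-C$, $u\in V$, satisfies $n'\|e\|^p\le(\rho\,\mathrm{OPT}_U)^p$. Root the tree at $o$, and let $s_{uv}$ be the depth of the lowest common ancestor of $u$ and $v$. Then
$$U_{uv}=(2C-2s_{uv})_+=(d_{uv}-e_u-e_v)_+$$
is an ultrametric on $V$. By Fact 5,
$$\|D-U\|\le\rho\,\mathrm{OPT}_U+2n^{1/p}\|e\|\le(1+\varepsilon)\rho\,\mathrm{OPT}_U. \qquad∎$$
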